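\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremmain}{Theorem}
\renewcommand{\thetheoremmain}{\Alph{theoremmain}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Int{\operatorname{int}}
\def\St{\operatorname{St}}

\title[Borsuk's Density Problem]{Obstructions to Polyhedral Reconstruction\\ and Borsuk's Density Problem\\ in $\R^4$ and in $\R^n$, $n\geq6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a compact ANR in $\R^n$ can be recovered, up to homotopy, from polyhedra lying near it in the same space. Borsuk asked in 1954 whether polyhedra are dense among compact ANRs in his homotopy metric, and on surfaces they are. We show that they are not dense in $\R^4$, nor in $\R^n$ for any $n\geq6$. The example in $\R^4$ is a locally flat closed $3$--manifold, and the obstruction comes from gauge theory. For $n\geq6$ the example is a manifold with boundary away from one point, and the obstruction comes from the halting problem. Density also fails in a closed PL $5$--manifold, so there are counterexamples in every ambient dimension at least four.
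\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Many reconstruction theorems replace a compact shape $A\subset\R^n$ by a finite model of the same homotopy type that lies close to it in $\R^n$. This is possible when $A$ has positive reach \cite{NSW} and under weaker metric conditions \cite{CCL}. The natural topological hypothesis is that $A$ be an \emph{absolute neighborhood retract} (ANR), which for compact subsets of $\R^n$ is the same as being locally contractible. By West's theorem \cite{West}, such a set has the homotopy type of an abstract finite complex. The question is whether the complex can be placed next to $A$.

Borsuk \cite{Borsuk54} gave this question a precise form. He introduced the space $2^X_h$ of non-empty compact ANRs in $X$, in which convergence means Hausdorff convergence together with uniform local contractibility (Definition~\ref{def:conv}). He then asked:
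\begin{quote}
\emph{If $X$ is a polyhedron, are its subpolyhedra dense in $2^X_h$?}
\end{quote}
Our main result gives a negative answer, starting in dimension four.

\begin{restatable}[Failure of Density]{theoremmain}{mainDensity}\label{thm:density}
Let $n=4$ or $n\geq6$. The compact subpolyhedra are not dense in $2^X_h$ when $X=\R^n$, or when $X$ is any polyhedron with an open subset PL homeomorphic to $\R^n$. They also fail to be dense for some closed PL $5$--manifold $X$.
\end{restatable}

The proof begins with a stability statement. If $A_i\to A$ in $2^X_h$, then a neighborhood retraction onto $A$ eventually restricts to a homotopy equivalence $A_i\to A$. We call $A$ \emph{reconstructible} if each small neighborhood of $A$ contains a compact polyhedron on which the retraction is a homotopy equivalence (Definition~\ref{def:rec}). It therefore suffices to find ANRs that are not reconstructible. In $\R^4$ this happens for a set with no local wildness at all.

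\begin{restatable}[A Hypersurface with No Polyhedral Model]{theoremmain}{mainFour}\label{thm:four}
There are an open set $U\subset\R^4$ and a bicollared closed topological $3$--manifold $A\subset U$, homeomorphic to $S^3/Q_8$, such that $A\hookrightarrow U$ is a homotopy equivalence, while $P\hookrightarrow U$ is not a homotopy equivalence for any compact polyhedron $P\subset U$. In particular, $A$ is not reconstructible.
\end{restatable}

Here $Q_8$ is the quaternion group. Since $S^3/Q_8$ embeds smoothly in $\R^4$, the obstruction lies in the position of $A$. We detect it by applying Taubes' theorem on periodic ends in the eightfold cover of $U$.

For $n\geq6$, bicollared hypersurfaces are always reconstructible (Section~\ref{S:more}), so a different obstruction is needed. We find one in the complement of $A$.

\begin{restatable}[An ANR with One Singular Point]{theoremmain}{mainHigh}\label{thm:high}
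For every $n\geq6$ there is a compact ANR $A\subset\R^n$ that is not reconstructible, and that is an $n$--manifold with boundary away from one point.
\end{restatable}

We do not decide the cases $X=\R^3$ and $X=\R^5$.

\subsection{Background on Borsuk's question}
For a finite-dimensional compactum $X$, Borsuk showed that $2^X_h$ is complete and separable, and that the homotopy type is locally constant on it \cite{Borsuk54}. Ball and Ford \cite{BallFord} proved that subpolyhedra are dense when $X=S^2$, and Boxer \cite{Boxer} extended this to all closed surfaces. We know of no published answer for a manifold of higher dimension. Ferry \cite{Ferry} studied the intrinsic version of the problem, in which uniformly locally contractible polyhedra converge in the Gromov--Hausdorff distance and no ambient space is prescribed.

\subsection{Related works on cores and spines}
There are topological embeddings in codimension two that cannot be approximated by PL embeddings \cite{Matsumoto}. There are also $4$--manifolds homotopy equivalent to $S^2$ that have a topological sphere as a spine but no PL one \cite{LevineLidman,KimRuberman}. These results exclude PL copies of one given manifold, whereas Borsuk's question allows arbitrary polyhedra. Venema \cite{Venema} constructed an open manifold of finite homotopy type with no compact core. By contrast, the set $U$ of Theorem~\ref{thm:four} has a compact topological core and lacks only a PL one.

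Playing Freedman's discs for Whitehead doubles against gauge theory is a classical technique; see Cochran and Gompf \cite{CochranGompf}. The algebra behind Theorem~\ref{thm:high} concerns the difference between homology equivalences of finite complexes and of arbitrary complexes. This is the difference between Levine's algebraic closure \cite{Levine} and Bousfield's localization \cite{Bousfield,FOS}. We use Post's encoding of Turing machines \cite{Post}. The idea of detecting halting computations in nilpotent quotients appears in the work of Kharlampovich \cite{Kharlampovich}.

\section{Preliminaries}
Homology has integer coefficients. Polyhedra in a smooth manifold are taken with respect to a smooth triangulation, which in $\R^n$ is linear. For standard facts on ANRs we refer to \cite{BorsukBook}.

\subsection{Homotopic Convergence}
We use only the convergent sequences of Borsuk's metric, which he characterized as follows \cite{Borsuk54}.

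\begin{definition}[Homotopic Convergence]\label{def:conv}
Compact ANRs $A_i\subset X$ converge to $A$ in $2^X_h$ if
\begin{enumerate}[(a)]
\item $A_i\to A$ in the Hausdorff distance $d_H$, and
\item for every $\eps>0$ there is $\delta>0$ such that, for all $i$, each subset of $A_i$ of diameter less than $\delta$ contracts in a subset of $A_i$ of diameter less than $\eps$.
\end{enumerate}
\end{definition}

\begin{definition}[Reconstructible Sets]\label{def:rec}
Let $A$ be a compact ANR in a smooth manifold $X$, and let $r\colon V\to A$ be a retraction of an open neighborhood. We call $A$ \emph{reconstructible} if every neighborhood $V'\subset V$ of $A$ contains a compact polyhedron $P$ such that $r|_P\colon P\to A$ is a homotopy equivalence.
\end{definition}

Two retractions onto $A$ are homotopic on a small neighborhood of $A$, so the choice of $r$ does not matter. The next lemma is a form of the stability theorems of Borsuk \cite{Borsuk54} and Petersen \cite{Petersen}. Its proof is in the Appendix.

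\begin{lemma}[Stability]\label{lem:stability}
If $A_i\to A$ in $2^X_h$, then $r|_{A_i}\colon A_i\to A$ is a homotopy equivalence for all large $i$. In particular, a limit of polyhedra in $2^X_h$ is reconstructible.
\end{lemma}

\subsection{Homology Cobordisms}
A compact oriented manifold $W$ with $\partial W=Y\sqcup Y'$ is a \emph{homology cobordism} if $H_*(W,Y)=0$. By Poincar\'e--Lefschetz duality, this is equivalent to $H_*(W,Y')=0$.

\begin{lemma}[Complement of a Core]\label{lem:core}
Let $C$ be a compact oriented topological manifold. Let $N\subset\Int C$ be a compact submanifold of codimension zero with bicollared boundary, such that $H_*(C,N)=0$. Then each component of $R=C\setminus\Int N$ is a homology cobordism from one component of $\partial C$ to one component of $\partial N$.
\end{lemma}
\begin{proof}
Excision gives $H_*(R,\partial N)=0$, hence also $H_*(R,\partial C)=0$. In particular $H_0(\partial N)\cong H_0(R)\cong H_0(\partial C)$, which matches up the components.
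\end{proof}

We apply this to \emph{smooth regular neighborhoods}. Every compact polyhedron in a smooth manifold is a deformation retract of arbitrarily small neighborhoods that are compact smooth submanifolds \cite{Hirsch}.

\section{Hypersurfaces in Dimensions Four and Five}

\subsection{The Theorems of Freedman and Taubes}
We write $\nu\gamma$ for a closed tubular neighborhood of a knot $\gamma$, and $E_K$ for the exterior of a knot $K\subset S^3$.

\begin{theorem}[Freedman {\cite[Theorem 11.7B]{FQ}}]\label{thm:freedman}
A knot $J\subset\partial B^4$ with Alexander polynomial $1$ bounds a locally flat disc in $B^4$ with a product neighborhood extending $\nu J$, whose exterior is homotopy equivalent to a circle.
\end{theorem}

The boundary of this exterior is the union of $E_J$ and a solid torus whose meridian is the longitude of $J$. The core of that solid torus is a meridian of $J$, and it generates the fundamental group of the exterior.

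\begin{theorem}[Taubes {\cite[Theorem 1.4 and Proposition 1.7]{Taubes}}]\label{thm:taubes}
Let $\Sigma$ be a homology $3$--sphere that bounds a smooth, compact, simply connected $4$--manifold whose intersection form is definite and not diagonalizable over $\Z$. Then there is no smooth simply connected homology cobordism from $\Sigma$ to itself.
\end{theorem}

Doubling shows that there is then no such cobordism from $\Sigma$ to any other manifold either.

\subsection{Infection of the Quaternionic Space Form}
Let $\gamma$ be a framed knot in an oriented $3$--manifold. \emph{Infection} along $\gamma$ by a knot $K$ replaces $\nu\gamma$ with $E_K$, respecting orientations. The meridian of $\gamma$ is glued to the longitude of $K$, and the framing curve of $\gamma$ to the meridian of $K$. Infection by the unknot changes nothing. Infecting $S^3$ along a $0$--framed unknot gives $S^3$ again.

We start from a known surgery description of $M=S^3/Q_8$; see \cite{CrispHillman}.

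\begin{lemma}\label{lem:link}
There is a link $L_+\cup L_-\cup\gamma_0\subset S^3$ such that
\begin{enumerate}[(i)]
\item $0$--surgery on $L_+\cup L_-$ gives $M$;
\item $\gamma_0$ is unknotted, and each of $L_+$, $L_-$ bounds an embedded disc in the interior of the solid torus $Q=S^3\setminus\Int\nu\gamma_0$;
\item $\gamma_0$ is non-trivial in $\pi_1(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_+\cup L_-$ be the $(2,4)$ torus link, that is, the closure of the $2$--braid $\sigma_1^4$. Its group is $\langle a,b\mid(ab)^2=(ba)^2\rangle$, where $a,b$ are the standard meridians in a cross-section of the braid. The longitudes are $(ab)^2a^{-2}$ and $(ab)^2b^{-2}$. So $0$--surgery gives a Seifert manifold with group
\[
\langle a,b\mid a^2=b^2=(ab)^2\rangle=Q_8,
\]
which is $M$.

Add a third strand, split from the other two, and then insert the pure braid in which this strand travels once around the loop $[a,b]$. Let $\gamma_0$ be its closure. Deleting either of the first two strands leaves the trivial braid. Hence $\gamma_0\cup L_+$ and $\gamma_0\cup L_-$ are trivial links, which gives (ii). Finally, $\gamma_0$ represents $[a,b]=-1\in Q_8$.
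\end{proof}

Let $\gamma\subset\Int\nu\gamma_0$ be an untwisted Whitehead double of $\gamma_0$, with its $0$--framing from $S^3$. The sign of its clasp will be fixed below. Let $K$ be the left-handed trefoil, and let $Y$ be the result of infecting $M$ along $\gamma$ by $K$.

The knot $\gamma$ is null-homotopic in $\nu\gamma_0$. It therefore has eight framed lifts $\gamma_1,\dots,\gamma_8$ in the universal cover $S^3$ of $M$. Infecting $S^3$ along all of them by $K$ gives an eightfold cover $\widetilde Y\to Y$.

\begin{lemma}[A Definite Filling]\label{lem:filling}
For one of the two signs of the clasp, $\widetilde Y$ satisfies the hypothesis of Theorem~\ref{thm:taubes}.
\end{lemma}
\begin{proof}
{\bf One infection.\ }
The knot $\gamma$ bounds an immersed disc $\Delta\subset\nu\gamma_0$ with a single clasp, whose double point loop is homotopic to $\gamma_0$. The framing given by $\Delta$ differs from the $0$--framing by $\pm2$, according to the sign of the clasp. By Lemma~\ref{lem:link}(iii), each lift of $\Delta$ to $S^3$ is embedded. Thus $\gamma_1$ is an unknot, and its lifted framing differs from its Seifert framing by $\mp2$.

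Let $Y_1$ be $S^3$ infected along $\gamma_1$ alone. It is the union of $E_K$ with the solid torus $S^3\setminus\Int\nu\gamma_1$. The meridian of this solid torus is glued to $\mu_K\pm2\lambda_K$, where $\mu_K$ and $\lambda_K$ are the meridian and longitude of $K$. We choose the clasp so that $Y_1$ is the $(-\frac12)$--surgery on $K$.

This manifold is the Brieskorn sphere $\Sigma(2,3,11)$, oriented as the boundary of its negative definite plumbing $W_0$; see \cite{GompfStipsicz} for these standard descriptions. The plumbing graph has central weight $-2$ and legs
\[
(-2),\qquad(-2,-2),\qquad(-2,-2,-2,-2,-3).
\]
It contains the $E_8$ graph. So $W_0$ is simply connected, with intersection form $-E_8\oplus\langle-1\rangle$.

{\bf The other seven.\ }
Performing $(-1)$--surgery on two components of the Borromean rings turns the third into $K$. Hence infection along $\gamma_i$ is the result of $(-1)$--surgery on two curves in $\nu\gamma_i$. These curves are null-homologous in $\nu\gamma_i$ and have linking number zero.

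Attach the corresponding $2$--handles to $W_0$ for $i=2,\dots,8$. The result is smooth and simply connected, has boundary $\widetilde Y$, and has intersection form $-E_8\oplus\langle-1\rangle^{15}$. This form is unimodular, so $\widetilde Y$ is a homology sphere. It is negative definite of rank $23$ and has only $15$ pairs of vectors of square $-1$, so it is not diagonalizable.
\end{proof}

\subsection{A Cobordism inside the Four-Sphere}

\begin{proposition}\label{prop:cobordism}
There is a compact topological $4$--manifold $C\subset S^4$ with $\partial C=Y'\sqcup M'$ such that
\begin{enumerate}[(i)]
\item $Y'$ is a smooth hypersurface diffeomorphic to $Y$;
\item $M'$ is homeomorphic to $M$, and $M'\hookrightarrow C$ is a homotopy equivalence;
\item the preimage of $Y'$ in the universal cover of $C$ is $\widetilde Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Infect the sphere of Lemma~\ref{lem:link} along the unknot $\gamma$ by $K$. The solid torus $Q$ is untouched, and in the new $3$--sphere it is a tubular neighborhood of a knot $J$. The core of $Q$ and $\gamma$ form a Whitehead link, whose components can be interchanged. Hence $J$ is an untwisted Whitehead double of $K$, and it has Alexander polynomial $1$. Its exterior $E_J$ is the infected $\nu\gamma_0$, and its longitude is the meridian of $\gamma_0$. Let $Z$ be the result of $0$--surgery on $L_+\cup L_-\subset Q$. Then
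\[
M=Z\cup\nu\gamma_0,\qquad Y=Z\cup E_J .
\]

{\bf The smooth hypersurface.\ }
Regard the new $3$--sphere as the equator of $S^4$, with a bicollar $S^3\times[-1,1]$. Push the disc of Lemma~\ref{lem:link}(ii) bounded by $L_+$ into $\Int Q\times[0,\frac12)$. Push the disc bounded by $L_-$ into $\Int Q\times(-\frac12,0]$. Ambient surgery on the equator along these two disjoint discs embeds $Y$ smoothly in $S^4$. The piece $E_J$ stays in the equator, and $\Int Z$ lies in $\Int Q\times[-\frac12,\frac12]$.

{\bf The topological hypersurface.\ }
Apply Theorem~\ref{thm:freedman} to $J\times\{1\}$ in the $4$--ball above the bicollar. Let $G$ be the union of the disc exterior with $E_J\times[0,1]$. Then
\[
G\cap Y=E_J,\qquad\partial G=E_J\cup H,
\]
where $H$ is a solid torus and $H\hookrightarrow G$ is a homotopy equivalence. The meridian of $H$ is the meridian of $\gamma_0$. Hence $M'=Z\cup H$ is homeomorphic to $M$.

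The connected set $G\setminus E_J$ lies on one side of $Y$. Let $C$ be the union of $G$ with a smooth collar of $Y$ on the other side, and let $Y'$ be the far end of that collar. Then $C$ is a manifold with boundary $Y'\sqcup M'$. It deformation retracts onto $Y\cup G=M'\cup_HG$, and from there onto $M'$. This proves (i) and (ii).

On $Z$, the homomorphism $\pi_1(Y)\to\pi_1(C)=\pi_1(M)$ is induced by inclusion. On $E_J$, it factors through $\pi_1(G)=\Z$. It therefore sends a loop to $\gamma_0^m$, where $m$ is the linking number of the loop with the core of $Q$. So it is trivial on $E_K$, and on $M\setminus\Int\nu\gamma$ it agrees with the map induced by inclusion into $M$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}
\mainFour*
\begin{proof}
Remove a point of $S^4\setminus C$, so that $C\subset\R^4$. The set $U=\Int C$ is open by invariance of domain. Let $A\subset U$ be a parallel copy of $M'$ in a collar of the boundary. Then $A$ is bicollared and is a deformation retract of $U$.

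Suppose that $P\hookrightarrow U$ is a homotopy equivalence for some compact polyhedron $P$. Let $N\subset U$ be a smooth regular neighborhood of $P$. Let $\widetilde N$ be its preimage in the universal cover $\widetilde C$, which is compact with boundary $\widetilde Y\sqcup S^3$. Both $\widetilde N$ and $S^3$ include into $\widetilde C$ by homotopy equivalences. In particular, $\widetilde N$ is simply connected, and $H_*(\widetilde C,\widetilde Y)=0$ by duality.

By Lemma~\ref{lem:core}, $\widetilde C\setminus\Int\widetilde N$ consists of two homology cobordisms $R_0\supset\widetilde Y$ and $R_1\supset S^3$. Put
\[
W=R_0\cup\widetilde N .
\]
This compact manifold is smooth, since it avoids the boundary component $S^3$. The inclusions $\widetilde N\subset W\subset\widetilde C$ are homology equivalences, so $H_*(W,\widetilde Y)=0$. Moreover, $W$ and $\widetilde N\cup R_1$ meet in the simply connected set $\widetilde N$. Van Kampen's theorem gives
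\[
\pi_1(W)*\pi_1(\widetilde N\cup R_1)\cong\pi_1(\widetilde C)=1 .
\]
Thus $W$ is a smooth simply connected homology cobordism from $\widetilde Y$ to a component of $\partial\widetilde N$. This contradicts Lemma~\ref{lem:filling} and Theorem~\ref{thm:taubes}.

The last assertion follows because the deformation retraction $U\to A$ is a homotopy equivalence.
\end{proof}

In dimension five, a shorter argument works if we may choose the ambient manifold.

\begin{proposition}\label{prop:five}
Some closed smooth $5$--manifold contains a bicollared closed hypersurface that is not reconstructible.
\end{proposition}
\begin{proof}
Let $F$ be the closed simply connected topological $4$--manifold with intersection form $E_8\oplus E_8$ \cite{FQ}. It is spin of signature $16$, so its Kirby--Siebenmann invariant vanishes. Hence $X=F\times S^1$ has a smooth structure \cite{KS}. Let $A=F\times\{0\}$, let $C=F\times[-1,1]\subset X$, and let $r$ be the projection of $\Int C$ onto $A$.

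If $A$ were reconstructible, there would be a compact smooth $N\subset\Int C$ of codimension zero with $H_*(C,N)=0$. By Lemma~\ref{lem:core}, a component of $\partial N$ would be homology cobordant to $F$. It would then be a closed oriented smooth $4$--manifold with form $E_8\oplus E_8$. This is impossible: by Donaldson's theorem \cite{Donaldson}, a definite form of such a manifold is diagonalizable, whatever the fundamental group.
\end{proof}

\section{Homology Equivalences of Finite Complexes}
This section constructs a loop that can be killed without changing homology, but only by attaching infinitely many cells. We write $[x,y]=xyx^{-1}y^{-1}$. Call a map \emph{homologically $2$--connected} if it is bijective on $H_1$ and surjective on $H_2$.

\begin{proposition}[A Persistent Loop]\label{prop:loop}
There are a finite connected $2$--complex $B$ and elements $g_k,a_k\in\pi_1(B)$, $k\geq0$, such that
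\begin{enumerate}[(i)]
\item $g_k=[g_{k+1},a_k]$ for all $k$;
\item no homologically $2$--connected map from $B$ to a finite complex kills $g_0$.
\end{enumerate}
\end{proposition}

\subsection{The Theorems of Stallings and Krsti\'c--McCool}

\begin{theorem}[Stallings \cite{Stallings}]\label{thm:stallings}
A homologically $2$--connected map of connected complexes induces isomorphisms on the quotients of $\pi_1$ by each finite term of the lower central series.
\end{theorem}

For a ring $\Lambda$, the \emph{Steinberg group} $\St_4(\Lambda)$ has generators $x_{ij}(u)$, where $u\in\Lambda$ and $i\neq j$ lie in $\{1,2,3,4\}$. Its relations are $x_{ij}(u)x_{ij}(v)=x_{ij}(u+v)$, the relations $[x_{ij}(u),x_{kl}(v)]=1$ for $j\neq k$ and $i\neq l$, and
\begin{equation}\label{eq:steinberg}
[x_{ij}(u),x_{jk}(v)]=x_{ik}(uv)\qquad(i\neq k).
\end{equation}
Sending $x_{ij}(u)$ to the corresponding elementary matrix defines a homomorphism to $GL_4(\Lambda)$.

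\begin{theorem}[Krsti\'c--McCool \cite{KM}]\label{thm:km}
If $\Lambda$ is a finitely presented associative ring with unit, then $\St_4(\Lambda)$ is finitely presented.
\end{theorem}

\subsection{A Ring That Records Running Time}
Fix a deterministic Turing machine with a one-sided tape and an undecidable halting problem. Our alphabet consists of its tape symbols, its states, and an end marker $\#$. A \emph{configuration} is a word containing exactly one state. As in \cite{Post}, the machine acts by finitely many rewriting rules $\ell\to\ell'$, of the forms
\[
qa\to bq',\qquad cqa\to q'cb,\qquad q\#\to q\square\#.
\]
Here $q,q'$ are states, $a,b,c$ are tape symbols, and $\square$ is the blank.

At most one rule applies to a given configuration, and no rule shortens it. A configuration \emph{halts} if rewriting it eventually stops. The halting configurations form a recursively enumerable set that is not recursive. So the non-halting configurations are not recursively enumerable.

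Let $\mathcal S$ be the monoid generated by the alphabet and a further letter $z$. Its relations say that $z$ is central and that $\ell=\ell'z$ for each rule $\ell\to\ell'$. The monoid ring $\Lambda=\F_2[\mathcal S]$ is finitely presented. Let $I$ be the ideal generated by all the letters, including $z$. No relation involves the empty word, so $\Lambda/I=\F_2$.

\begin{lemma}\label{lem:halting}
If a configuration $w$ halts, then $w\notin I^m$ for some $m$.
\end{lemma}
\begin{proof}
Suppose that $w$ stops at $w_*$ after $t$ steps. Consider the words which contain $j\leq t$ letters $z$, and which after deletion of these letters become a configuration that stops at $w_*$ after $t-j$ steps. This set of words contains $w$. Since the machine is deterministic, the set is preserved when a defining relation of $\mathcal S$ is applied in either direction. As no rule shortens a configuration, every word equal to $w$ in $\mathcal S$ has length at most $|w_*|+t$.

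Now $\mathcal S$ is a basis of $\Lambda$, and $I^m$ is spanned by those elements of $\mathcal S$ that are represented by a word of length at least $m$. So $m=|w_*|+t+1$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
Let $\Gamma$ be the kernel of $\St_4(\Lambda)\to GL_4(\Lambda/I)$. It has finite index, so it is finitely presented by Theorem~\ref{thm:km}. Let $B$ be a finite simplicial $2$--complex with $\pi_1(B)=\Gamma$.

For each configuration $w$, the element $x_{12}(w)$ lies in $\Gamma$. Repeated use of \eqref{eq:steinberg} expresses it, effectively in $w$, in terms of the finitely many elements $x_{ij}(s)\in\Gamma$ with $s$ a letter. Hence we can compute an edge loop in $B$ that represents it.

Let $\mathcal E$ be the set of configurations $w$ such that $x_{12}(w)$ is killed by some homologically $2$--connected map from $B$ to a finite complex. This set is recursively enumerable. Indeed, we can list all simplicial maps from iterated barycentric subdivisions of $B$ to finite complexes, compute their effect on homology, and search for combinatorial null-homotopies.

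Suppose that $w$ halts, and take $m$ from Lemma~\ref{lem:halting}. The image of $\Gamma$ in $GL_4(\Lambda/I^m)$ lies in the nilpotent group $1+M_4(I/I^m)$, and $x_{12}(w)$ has non-trivial image there. By Theorem~\ref{thm:stallings}, $w\notin\mathcal E$.

So $\mathcal E$ is a recursively enumerable set of non-halting configurations, and it cannot contain them all. Choose a non-halting $w_0\notin\mathcal E$, with successive configurations $w_1,w_2,\dots$. Then $w_k=w_{k+1}z$ in $\Lambda$. Put
\[
(g_k,a_k)=
\begin{cases}
\bigl(x_{12}(w_k),\,x_{32}(z)\bigr),&k\text{ even},\\
\bigl(x_{13}(w_k),\,x_{23}(z)\bigr),&k\text{ odd}.
\end{cases}
\]
Relation \eqref{eq:steinberg} gives (i), and $w_0\notin\mathcal E$ gives (ii).
\end{proof}

\section{Non-reconstructible ANRs in Dimensions at Least Six}
We now place the loop of Proposition~\ref{prop:loop} in the complement of an ANR.

\begin{lemma}[An Infinite Complex]\label{lem:complex}
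For $n\geq6$ there are a closed, locally finite polyhedron $T\subset\R^n$ of dimension $3$ and a map $B\to T$ that is an isomorphism on homology and kills $g_0$.
\end{lemma}
\begin{proof}
For each $k\geq0$, attach a $2$--cell $e_k$ to $B\times[0,\infty)$ along a PL loop in $B\times\{k\}$ that represents $g_k$. Since $g_k=[g_{k+1},a_k]$, this loop also bounds a singular disc in $(B\times[k,k+1])\cup e_{k+1}$ that covers $e_{k+1}$ with degree zero. Together with $e_k$, the disc forms a singular sphere, along which we attach a $3$--cell $f_k$.

The result is a locally finite polyhedron $T_0$ with one end. In the cellular chain complex of $(T_0,B\times[0,\infty))$ we have $\partial f_k=\pm e_k$. Hence $B\times\{0\}\hookrightarrow T_0$ is a homology isomorphism, and it kills $g_0$.

Choose a proper PL map $\phi\colon T_0\to\R^n$ in general position. For $n\geq7$ it is an embedding, and we take $T=\phi(T_0)$.

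For $n=6$ we use Stallings' device for embedding up to homotopy; see \cite{DR}. The only singularities of $\phi$ are a discrete set of double points. Join the two preimages of each double point by a path in $T_0$. Because $T_0$ has one end, these paths can be chosen to form a locally finite family. Their images are loops, and they bound a locally finite family of singular discs because $\R^6$ is simply connected at infinity. As $2+3<6$, general position makes the interiors of these discs embedded, mutually disjoint, and disjoint from $\phi(T_0)$.

Let $T$ be the union of $\phi(T_0)$ with the discs. Up to homotopy, each double point adds a $1$--cell to $T_0$, and its disc cancels that cell. So $\phi\colon T_0\to T$ is a homotopy equivalence.
\end{proof}

\begin{lemma}[ANR Complements]\label{lem:anr}
Let $T\subset\R^n$ be a closed, locally finite polyhedron of dimension at most $n-3$, with finitely generated homology. Let $U$ be the interior of a derived neighborhood of $T$, in a triangulation of $\R^n$ of mesh less than $1$ in which $T$ is a full subcomplex. Then $A=S^n\setminus U$ is a compact ANR, where $S^n=\R^n\cup\{\infty\}$.
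\end{lemma}

\noindent The proof is in the Appendix.

\subsection{Proofs of Theorems~\ref{thm:high} and \ref{thm:density}}
\mainHigh*
\begin{proof}
Take $T$ from Lemma~\ref{lem:complex}, and take $U$ and $A$ from Lemma~\ref{lem:anr}. Then $A\setminus\{\infty\}$ is a manifold with boundary. Stereographic projection from a point of $U$ makes $A$ a compact subset of a Euclidean $n$--space.

Since $U\simeq T$, we have a homology isomorphism $B\to U$ that kills $g_0$. Let $D\subset U$ be a compact polyhedron containing the image of $B$ and a null-homotopy of $g_0$. Choose a retraction $r\colon V\to A$, with $V\subset S^n\setminus D$ so small that $r$ is homotopic in $S^n\setminus D$ to the inclusion of $V$.

Suppose that $P\subset V$ is a compact polyhedron and that $r|_P$ is a homotopy equivalence. The restriction $\widetilde H^*(S^n\setminus D)\to\widetilde H^*(P)$ then factors as
\[
\widetilde H^*(S^n\setminus D)\longrightarrow\widetilde H^*(A)\xrightarrow{\ \cong\ }\widetilde H^*(P).
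\]
By naturality of Alexander duality, the map induced by the inclusion $D\subset S^n\setminus P$ factors as
\[
\widetilde H_*(D)\longrightarrow\widetilde H_*(U)\xrightarrow{\ \cong\ }\widetilde H_*(S^n\setminus P).
\]
Therefore the composite $B\to D\to S^n\setminus P$ is a homology isomorphism, and it kills $g_0$. But $S^n\setminus P$ has the homotopy type of a finite complex. This contradicts Proposition~\ref{prop:loop}(ii).
\end{proof}

\mainDensity*
\begin{proof}
By Lemma~\ref{lem:stability}, the ANRs of Theorems~\ref{thm:four} and \ref{thm:high} and of Proposition~\ref{prop:five} are not limits of polyhedra. For a general $X$, place the example in the given open subset. A sequence converging to it eventually lies in a compact part of that subset, where the argument for $\R^n$ applies.
\end{proof}

\section{More on Samples and on the Remaining Dimensions}\label{S:more}
Theorems~\ref{thm:four} and \ref{thm:high} also rule out reconstruction by offsets of samples. For a finite sample in general position, the union of the closed balls of a given radius deformation retracts onto its dual complex, which is a polyhedron \cite{Edelsbrunner}. So in our examples, no such union contained in a small neighborhood of $A$ is mapped to $A$ by a homotopy equivalence under the retraction. This holds however dense the sample is.

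Theorem~\ref{thm:four} has no analog for $n\geq6$. Let $A\subset\R^n$ be a closed bicollared hypersurface. By the product structure theorem \cite[Essay I, Theorem 5.1]{KS}, each open bicollar of $A$ is diffeomorphic to the product of a closed smooth manifold with $\R$. Hence $A$ is reconstructible.

Borsuk's question remains open for $\R^3$ and $\R^5$. The hypersurface of Proposition~\ref{prop:five} has non-zero signature, so it cannot be placed in $\R^5$. Lemmas~\ref{lem:complex} and \ref{lem:anr} both use that a $3$--complex has codimension at least three, which fails in $\R^5$.

\appendix
\section{Additional Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Let $n=\dim X$. For large $i$ we have $A_i\subset V$, and
\[
\eta_i=d_H(A_i,A)+\sup_{x\in A_i}d(x,r(x))+\tfrac1i\longrightarrow0 .
\]
Let $0\leq k\leq n+1$, and let $f\colon D^k\to A$ and $h\colon S^{k-1}\to A_i$ satisfy $r\circ h=f|_{S^{k-1}}$. Triangulate $D^k$ so finely that the images of simplices under $f$ and $h$ have diameter less than $\eta_i$. Extend $h$ by sending each interior vertex $v$ to a point of $A_i$ nearest to $f(v)$. Adjacent vertices then have images at distance at most $3\eta_i$.

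Now extend $h$ over the remaining simplices, one skeleton at a time, using Definition~\ref{def:conv}(b). There are at most $n+1$ steps. So for large $i$ the extension exists, and it maps each simplex to a set of diameter at most $\eps_i$, where $\eps_i\to0$ does not depend on $f$ or $h$.

It follows that $r\circ h$ is uniformly close to $f$, and the two maps agree on $S^{k-1}$. As $A$ is a compact ANR, they are homotopic relative to $S^{k-1}$ once $i$ is large. Thus $r|_{A_i}$ is $(n+1)$--connected. Both $A_i$ and $A$ are compact ANRs of dimension at most $n$, so they are dominated by complexes of dimension at most $n$. Whitehead's theorem then shows that $r|_{A_i}$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anr}]
We use the local Hurewicz theorem \cite{Hurewicz,Newman}: a compact metric space that is $LC^1$ and locally connected in all degrees for integral \v Cech homology is $LC^k$ for all $k$. If it is also finite-dimensional, it is an ANR \cite{BorsukBook}.

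The set $A$ is locally a polyhedron away from $\infty$, so we need only check the two conditions at $\infty$. Put $O_j=(-j,j)^n$. The compact sets $A_j=A\setminus O_j$ form a neighborhood basis of $\infty$ in $A$.

{\bf Local homology.\ }
The complement of $A_j$ in $S^n$ is $U_j=U\cup O_j$. By excision, $\widetilde H_*(U_j)\cong H_*(U,U\cap O_j)$. This group is finitely generated, because $U\simeq T$ and $U\cap O_j$ is a difference of compact polyhedra. The union of the $U_j$ is $\R^n$. Hence for each $j$ there are $j<j'<j''$ such that both maps
\[
\widetilde H_*(U_j)\to\widetilde H_*(U_{j'})\to\widetilde H_*(U_{j''})
\]
vanish. By the universal coefficient theorem, $\widetilde H^*(U_{j''})\to\widetilde H^*(U_j)$ vanishes too.

Steenrod duality identifies this last map with the map induced by $A_{j''}\subset A_j$ on reduced Steenrod homology. Steenrod homology maps naturally onto \v Cech homology; see \cite{Milnor} for both facts. So $A_{j''}\subset A_j$ induces zero on reduced \v Cech homology.

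{\bf Local paths and loops.\ }
Since $T$ has codimension at least three, $\R^n\setminus(T\cup\overline{O_{j+1}})$ is connected and simply connected. There is a retraction of $\R^n\setminus T$ onto $\R^n\setminus U$ that moves points by less than $1$. Hence $\R^n\setminus U$ is unbounded, and
\begin{equation}\label{eq:fill}
\text{maps of $S^0$ or $S^1$ into $A_{j+2}\setminus\{\infty\}$ contract in $A_j\setminus\{\infty\}$.}
\end{equation}

Let $f\colon S^k\to A_{j+4}$ with $k\in\{0,1\}$. Choose a locally finite triangulation of the manifold $\Omega=D^{k+1}\setminus f^{-1}(\infty)$. The map $f$ is already defined on $\partial\Omega$, where it is a proper map to $\R^n$. Send the interior vertices to points of $A_{j+4}\setminus\{\infty\}$, with only finitely many of them landing in any bounded set.

Extend over the remaining edges and then over the triangles by \eqref{eq:fill}, each time using the largest index that applies. The resulting map $\Omega\to A_j\setminus\{\infty\}$ is proper. It therefore extends continuously to $D^{k+1}$ by sending $f^{-1}(\infty)$ to $\infty$. Thus $f$ contracts in $A_j$, and $A$ is $LC^1$ at $\infty$.
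\end{proof}

\end{document}
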